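# Sharpness and almost sure power laws for the XY model on percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dario and Garban proved that the disorder-averaged two-point function of the XY model on planar supercritical percolation decays polynomially at sufficiently low temperature. We prove that there is a single critical point $\beta_c(p)$. Below it, correlations decay exponentially. For every $\beta>\beta_c(p)$, they obey a power-law lower bound almost surely, for all pairs of points of the infinite cluster, with an exponent of the optimal order $1/\beta$. In dimensions $d\ge3$ we obtain almost sure pointwise long-range order. The results hold for bond and site percolation, and for the XY and Villain models.

## 1. Introduction

### 1.1 Setting

Let $\mathbb P_p$ be Bernoulli bond or site percolation on $\mathbb Z^d$, with critical density $p_c$. We identify a configuration with its set $\omega$ of open edges. In the site case, an edge is open when both its endpoints are. Write $x\leftrightarrow y$ if $x$ and $y$ are joined in $\omega$, and $\omega[W]$ for the edges of $\omega$ with both endpoints in $W$. Distances are in the sup norm, $\Lambda_L=\{|x|\le L\}$ and $\partial\Lambda_L=\{|x|=L\}$.

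On a finite graph with edge set $\omega$, the angles $\theta_u\in\mathbb R/2\pi\mathbb Z$ have density proportional to $\prod_{uv\in\omega}w(\theta_u-\theta_v)$. The XY model has $w(\theta)=e^{\beta\cos\theta}$. The Villain model has $w=v_\beta$, where $v_0=1$ and
$$v_\beta(\theta)=\sum_{k\in\mathbb Z}e^{-k^2/(2\beta)}e^{ik\theta}=\sqrt{2\pi\beta}\sum_{m\in\mathbb Z}e^{-\beta(\theta+2\pi m)^2/2}.$$
Put
$$G_{\beta,\omega}(x,y)=\langle\cos(\theta_x-\theta_y)\rangle_\omega,\qquad g_{\beta,p}(x)=\mathbb E_p\,G_{\beta,\omega}(0,x).$$
For infinite $\omega$ we take the increasing limit over finite volumes with free boundary conditions. Unless a superscript says otherwise, each statement applies to both models and both kinds of percolation.

### 1.2 Previous results

For the undiluted planar models, Fröhlich and Spencer [FS1] proved a power-law lower bound at low temperature, and McBryan and Spencer [MS] proved a power-law upper bound. The dichotomy between exponential and polynomial decay is proved in [EL, AHPS]. For $p_c<p<1$, the best results I know are the following.

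* **Dario and Garban** [DG, Theorem 1.3] treat the XY model at sufficiently large $\beta$. They prove $g_{\beta,p}(x)\ge c/|x|$ for $d=2$, and $\inf_xg_{\beta,p}(x)>0$ for $d\ge3$. Their almost sure statement, Corollary 1.4, averages over both endpoints.
* **Dario, van Engelenburg and Garban** [DEG, Theorem 1.2] prove the same averaged bounds for the Villain model on bond percolation.
* **Pei** [Pei] considers two thresholds of the planar XY model: one for a polynomial lower bound on $g_{\beta,p}$, and one for divergence of $\sum_xg_{\beta,p}(x)$. Both are shown to be locally Lipschitz in $p$, which answers Open Question 4 of [DG]. That paper notes that it does not identify these thresholds with each other or with the threshold of exponential decay. It also notes that it does not prove divergence of the quenched susceptibility at a fixed origin.

All these bounds concern averages. The bound $g_{\beta,p}(x)\ge c/|x|$ allows $G_{\beta,\omega}(0,x)$ to be exponentially small outside an event of probability $c/|x|$. To my knowledge, no almost sure pointwise polynomial lower bound was known in the plane for any $p<1$ and any $\beta$.

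### 1.3 New results

Fix $p\in(p_c,1)$. For $d=2$ define
$$\beta_c(p)=\sup\{\beta:\ g_{\beta,p}\text{ decays exponentially}\}.$$

**Theorem A (sharpness).** Let $d=2$. Then $0<\beta_c(p)<\infty$. There is $c>0$ such that, for all $\beta\ge\beta_c(p)$, $L\ge1$ and $x\neq0$,
$$\sum_{u\in\partial\Lambda_L}g_{\beta,p}(u)\ge \frac cL,\qquad g_{\beta,p}(x)\ge c|x|^{-8}.$$
In particular, both thresholds of [Pei] equal $\beta_c(p)$ and are attained.

**Theorem B (almost sure power law).** Let $d=2$ and $\beta_0>\beta_c(p)$. There are a constant $C$ and a stationary field $R_x(\omega)\ge1$, with $\mathbb E_pR_0<\infty$, such that almost surely
$$G_{\beta,\omega}(x,y)\ \ge\ \big(R_x\,|x-y|\big)^{-C/\beta}$$
for all $\beta\ge\beta_0$ and all distinct $x,y$ with $x\leftrightarrow y$.

Combine this with the upper bound of [MS], which passes to subgraphs by monotonicity. Almost surely, for all $\beta\ge\beta_0$, all $x$ in the infinite cluster, and $y\to\infty$ in that cluster,
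$$\frac c\beta\le\liminf\frac{-\log G_{\beta,\omega}(x,y)}{\log|y|}\le\limsup\frac{-\log G_{\beta,\omega}(x,y)}{\log|y|}\le\frac C\beta .$$
For $\beta<\beta_c(p)$, Markov's inequality and Borel–Cantelli give almost sure exponential decay. So the quenched and averaged transitions coincide.

Theorem B has two further consequences at large $\beta$. First, $\sum_yG_{\beta,\omega}(x,y)=\infty$ for every $x$ in the infinite cluster. Second, since $\inf_x\mathbb P_p(0\leftrightarrow x)>0$, the averaged bound $c/|x|$ of [DG, DEG] improves to $c|x|^{-C/\beta}$.

**Theorem C (almost sure long-range order).** Let $d\ge3$. Suppose that
$$\limsup_{n\to\infty}|\Lambda_n|^{-1}\sum_{z\in\Lambda_n}g_{\beta_0,p}(z)>0,\tag{1}$$
which holds for all large $\beta_0$. There is a stationary field $X_x(\omega)\ge0$, finite on the infinite cluster, such that almost surely
$$G_{\beta,\omega}(x,y)\ge e^{-(X_x+X_y)/\beta}$$
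for all $\beta\ge\beta_0$ and all $x,y$ in that cluster.

I do not prove the almost sure bound at $\beta=\beta_c(p)$, determine the exact exponent, or treat the Poisson–Voronoi graphs of [DG].

The main step is a reverse Jensen inequality, which costs an arbitrarily small change of density.

**Theorem D.** Let $d=2$, $\beta>0$ and $0<q<p$. There is $\lambda>0$ such that, for all $x\ne y$,
$$\mathbb E_p\big[G_{\beta,\omega}(x,y)^{-\lambda};\ x\leftrightarrow y\big]\le 3\,g_{\beta,q}(y-x)^{-1/2}.$$

The dependence on $\beta$ comes from a deterministic inequality.

**Theorem E.** On every finite graph, for all real $b\ge1$ and integers $N\ge1$,
$$G^{\rm XY}_{21Nb}(x,y)\ \ge\ G^{\rm Vil}_{Nb}(x,y)\ \ge\ G^{\rm Vil}_b(x,y)^{1/N}.$$

Here is the idea of Theorem D. Suppose the averaged correlation at density $q$ is $e^{-s}$. Then a typical configuration at density $p$ has comparable correlation once $O(s)$ edges are added. These edges may lie in the largest holes of $\omega$, so bypassing all of them could be too expensive. However, a spin-wave estimate shows that the added edges which matter form one of only $e^{O(s)}$ possible sets. A union bound then shows that the holes they meet have total size $O(s)$.

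## 2. Standard facts

Facts (F1)–(F3) are stated first for the XY model with nonnegative couplings. The inequalities behind them are recalled in [DG, §2.2 and Appendix A].

**(F1)** (Ginibre [Gi].) For integer vectors $m,m'$, the functions $\cos(m\cdot\theta)$ and $\cos(m'\cdot\theta)$ have nonnegative means and covariance. Hence $G$ increases with the couplings and under identification of vertices. Also, $G(x,y)>0$ exactly when $x$ and $y$ are connected.

**(F2)** ([EL].) $G(x,y)\ge G(x,z)G(z,y)$.

**(F3)** Given any values of the spins on $z+\partial\Lambda_L$, with $L\ge1$, the conditional mean of $\cos\theta_z$ has absolute value at most
$$Y_z=\sum_{u\in z+\partial\Lambda_L}G_{\beta,\omega[z+\Lambda_L]}(z,u).$$
Indeed, by [MMP] it is largest when all boundary angles are $0$. The Lieb–Rivasseau inequality [Li, Ri], applied with an extra vertex coupled infinitely strongly to the boundary, bounds that value by $Y_z$.

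**(F4)** ([AHPS].) A Villain edge of parameter $b$ is the limit, as $k\to\infty$, of a chain of $k$ XY edges of coupling $kb$. Thus (F1)–(F3) also hold for the Villain model. Villain edges in series combine by adding the reciprocals of their parameters.

**(F5)** ([FS1, FS2]; see [DEG, §1.1].) On the full lattice, both two-point functions decay exponentially for small $\beta$. For large $\beta$, the Villain two-point function has a polynomial lower bound if $d=2$, and a positive lower bound if $d\ge3$.

**(F6)** ([PP, LSS]; see [DG, §2.4 and §5.2].) Given $p>p_c$ and $\rho<1$, there are $L$ and a notion of good box for the boxes $B_z=(2L+1)z+\Lambda_L$, with two properties. The good boxes stochastically dominate site percolation of density $\rho$. Each good box contains a marked vertex $c_z$, joined to the marked vertex of each adjacent good box by an open path inside $c_z+\Lambda_{10L}$.

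## 3. Two estimates in the cluster representation

In this section $d=2$, and all edge sets lie in a finite box $V$. Constants depend only on the model and on $\beta$.

We use the Fortuin–Kasteleyn representation of the signs of $\cos\theta$; see [Ch, DF]. In both models $w(\theta)=\psi(\cos\theta)$, where $\psi$ is entire and $\psi,\psi'>0$ on $[-1,1]$. For the Villain model this follows from Jacobi's triple product
$$v_\beta(\theta)=\prod_{n\ge1}(1-t^{2n})(1+2t^{2n-1}\cos\theta+t^{4n-2}),\qquad t=e^{-1/(2\beta)}.$$

Write $e^{i\theta_u}=\sigma_ur_u+i\sin\alpha_u$, with $\sigma_u=\pm1$, $\alpha_u\in[-\frac\pi2,\frac\pi2]$ and $r_u=\cos\alpha_u$. For an edge $e=uv$ we have $w(\theta_u-\theta_v)=w^0_e+w^1_e\mathbf 1_{\sigma_u=\sigma_v}$, where
$$w_e^0=\psi(\sin\alpha_u\sin\alpha_v-r_ur_v),\qquad w^1_e=\psi(\sin\alpha_u\sin\alpha_v+r_ur_v)-w^0_e .$$
These weights satisfy
$$c\le w^0_e\le C,\qquad c\,r_ur_v\le w^1_e\le C\,r_ur_v.\tag{2}$$

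Let $\Phi_\omega$ be the law on pairs $(\alpha,\eta)$, with $\eta\subset\omega$, whose density is proportional to
$$D_\omega(\alpha,\eta)=2^{k(\eta)}\prod_{e\in\eta}w^1_e\prod_{e\in\omega\setminus\eta}w^0_e .$$
Here $k(\eta)$ is the number of clusters of $(V,\eta)$. Summing over $\sigma$ gives, for $Q\subset V$,
$$\Big\langle\prod_{u\in Q}\cos\theta_u\Big\rangle_\omega=\Phi_\omega\Big[\prod_{u\in Q}r_u\,;\ \text{each cluster contains an even number of points of }Q\Big].\tag{3}$$
Say that $\eta$ *joins* $Q$ if $Q$ lies in one cluster of $\eta$. Rotation invariance and (3) give, for $x\ne y$,
$$G_{\beta,\omega}(x,y)=2\langle\cos\theta_x\cos\theta_y\rangle_\omega\le2\,\Phi_\omega(\eta\text{ joins }\{x,y\}).\tag{4}$$

**Lemma 1 (surgery).** Let $\omega\subset\omega'$, and let $W\subset V$ contain the endpoints of all edges of $\omega'\setminus\omega$. Put $\eta^*=(\eta\cap\omega)\cup\omega[W]$. For every $Q\subset W$ of even size,
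$$\Phi_{\omega'}(\eta^*\text{ joins }Q)\le e^{C|W|}\Big\langle\prod_{u\in Q}\cos\theta_u\Big\rangle_\omega .$$
The constant is uniform for $\beta$ in compact subsets of $(0,\infty)$.

*Proof.* Let $\alpha^*$ agree with $\alpha$ off $W$ and take any values in $[-\frac\pi3,\frac\pi3]$ on $W$. Then $r^*_u\ge\frac12$ on $W$. We compare $D_\omega(\alpha^*,\eta^*)$ with $D_{\omega'}(\alpha,\eta)$ using (2).

* An edge with no endpoint in $W$ keeps its factor.
* For an edge with both endpoints in $W$, the new factor is at least $c$ (or is absent), and the old one is at most $C$.
* An edge $uv$ with $u\in W$ and $v\notin W$ keeps its state. If it is not in $\eta$, both factors lie in $[c,C]$. If it is in $\eta$, the new factor is at least $cr_v/2$ and the old one is at most $Cr_v$.

At most $2|W|$ edges change state, so $|k(\eta^*)-k(\eta)|\le2|W|$. Hence
$$D_{\omega'}(\alpha,\eta)\le e^{C|W|}D_\omega(\alpha^*,\eta^*)\prod_{u\in Q}r^*_u .$$
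Average over $\alpha^*|_W$, integrate over $\alpha$, and sum over those $\eta$ for which $\eta^*$ joins $Q$. The map $\eta\mapsto\eta^*$ is at most $4^{|W|}$-to-one. The two partition functions differ by a factor at most $e^{C|W|}$, because $c\le w\le C$. Now apply (3). ∎

Next we measure how spread out a finite nonempty set $Q\subset\mathbb Z^2$ is. Its *$j$-blocks* are its connected components when points at distance at most $2^j$ are declared adjacent. Let $n_j$ be their number, and put
$$\mathcal N(Q)=\sum_{j\ge0}(n_j-1),\qquad \|Q\|=|Q|+\mathcal N(Q).$$

**Lemma 2.**

(a) At most $72^n$ sets $Q$ contain a given point and satisfy $\|Q\|\le n$.

(b) For every $\omega$ and every nonempty $Q\subset V$, we have $\Phi_\omega(\eta\text{ joins }Q)\le e^{C|Q|-c\mathcal N(Q)}$.

*Proof.* The *level* of a pair $u\neq v$ is the least $\ell\ge0$ with $|u-v|\le2^\ell$. Go through the pairs of $Q$ in order of increasing level, keeping each pair that creates no cycle. This gives a spanning tree $T$ of $Q$. The $j$-blocks are the components formed by its edges of level at most $j$. Therefore $\mathcal N(Q)=\sum_{e\in T}\ell(e)$.

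(a) Root $T$ at the given point. Then $Q$ is determined by a rooted plane tree, the levels of its edges, and the displacements along its edges. There are at most $4^n$ trees. For each, there are at most $2^n$ choices of levels, and then at most $\prod_e(9\cdot4^{\ell(e)})\le9^n$ choices of displacements.

(b) *Step 1: many small blocks.* Let $\mathcal K$ be the set of pairs $(j,K)$ such that $j\ge2$, $K\ne Q$ is a $j$-block, and $\operatorname{diam}K\le2^j$. Without the diameter condition there are at least $\mathcal N(Q)-2|Q|$ pairs. If a $j$-block has diameter greater than $2^j$, its tree edges satisfy $\sum_e2^{\ell(e)-j}>1$. So the number of pairs violating the condition is at most
$$\sum_{e\in T}\sum_{j\ge\ell(e)}2^{\ell(e)-j}\le2|Q|.$$
Thus $|\mathcal K|\ge\mathcal N(Q)-4|Q|$.

*Step 2: test functions.* For $(j,K)\in\mathcal K$ put
$$\varphi_{j,K}(u)=\min\big\{1,\ \big(2-2^{2-j}\operatorname{dist}(u,K)\big)_+\big\}.$$
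This function equals $1$ on $K$ and $0$ on $Q\setminus K$. Its increments are at most $2^{2-j}\le1$, and its support has $O(4^j)$ points. Hence $\sum_e(\nabla_e\varphi_{j,K})^2\le C$.

The gradients of these functions have disjoint supports. Indeed, suppose $\nabla_e\varphi_{j,K}\neq0$. The endpoints of $e$ are then at distances $t$ and $t+1$ from $K$, with $2^{j-2}\le t<2^{j-1}$. Since $\operatorname{dist}(K,Q\setminus K)>2^j$, their nearest points in $Q$ lie in $K$. So $e$ determines $j$ and $K$.

*Step 3: odd charges.* A uniformly random even subset of $Q$ meets a given nonempty proper subset in an odd number of points with probability $\frac12$. So there is an even set $Q'\subset Q$ for which
$$\mathcal K'=\{(j,K)\in\mathcal K:\ |Q'\cap K|\text{ is odd}\}$$
has size $M\ge|\mathcal K|/2$. For $m\in\{\pm1\}^{Q'}$ and $(j,K)\in\mathcal K'$, the integer $m(K)=\sum_{u\in Q'\cap K}m_u$ is nonzero. For $0<\delta\le1$ put
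$$\chi=\delta\sum_{(j,K)\in\mathcal K'}\operatorname{sgn}(m(K))\,\varphi_{j,K}.$$
By Step 2, $m\cdot\chi\ge\delta M$, $|\nabla_e\chi|\le1$, and $\sum_e(\nabla_e\chi)^2\le C\delta^2M$.

*Step 4: complex shift, as in [MS].* The function $|w(\theta+it)|^2/w(\theta)^2$ is smooth, even in $t$, and equal to $1$ at $t=0$. Hence $|w(\theta+it)|\le e^{Ct^2}w(\theta)$ for $|t|\le1$. Shifting $\theta$ to $\theta+i\chi$ gives
$$|\langle e^{im\cdot\theta}\rangle_\omega|\le e^{-\delta M+C\delta^2M}\le e^{-cM}$$
for a small fixed $\delta$. Averaging over $m$ yields $\langle\prod_{u\in Q'}\cos\theta_u\rangle_\omega\le e^{-cM}$. If $\eta$ joins $Q$, it joins $Q'$. Lemma 1, with $\omega'=\omega$ and $W=Q'$, completes the proof. ∎

## 4. Proof of Theorem D

The first lemma is a one-sided concentration inequality of the type due to Talagrand [Ta, §2.3].

**Lemma 3.** Let $A\subset\{0,1\}^n$ be increasing and nonempty. Let $H_A(\xi)$ be the least number of zeros of $\xi$ that must be changed to ones to enter $A$. If $0<q<p<1$ and $e^\kappa=(1-q)/(1-p)$, then
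$$\mathbb P_q(A)\,\mathbb E_pe^{\kappa H_A}\le1.$$

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $A_0\subset A_1$ be the sections of $A$ in the last coordinate, and put $t=\mathbb P_q(A_0)/\mathbb P_q(A_1)$. With $H_\emptyset=\infty$,
$$H_A(\xi,1)\le H_{A_1}(\xi),\qquad H_A(\xi,0)\le\min\{H_{A_0}(\xi),\,1+H_{A_1}(\xi)\}.$$
By induction, the product in the lemma is at most
$$\big(q+(1-q)t\big)\big(p+(1-p)\min\{1/t,e^\kappa\}\big).$$
This increases on $[0,e^{-\kappa}]$, so we may assume $t\ge e^{-\kappa}$. Put $u=(1-q)(1-t)$. The first factor is $1-u$. The second is $1+(1-p)(1-t)/t\le1+u$. ∎

Declare two faces of $\mathbb Z^2$ adjacent if they share an edge that is closed in $\omega$. Call the resulting components *holes*. Let $\mathcal H(Q)$ be the union of the holes that contain a face with a corner in $Q$.

**Lemma 4.** For $p>p_c$, all holes are almost surely finite. There is $C'$ such that, for all $x$ and $n\ge1$,
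$$\mathbb P_p\big(\exists\,Q\ni x:\ \|Q\|\le n,\ |\mathcal H(Q)|>C'n\big)\le e^{-n}.$$

*Proof.* For bond percolation, the holes are the clusters of the subcritical dual percolation.

For site percolation, a face with no closed corner is a hole by itself. If a face has a closed corner $u$, every face of its hole is incident to the closed $*$-cluster of $u$, in which diagonal neighbours count as adjacent. The closed sites are subcritical for this adjacency, since the two critical densities add up to $1$ [Ke].

In both cases $|\mathcal H(Q)|\le4|Q|+4U$, where $U$ is the size of the union of the clusters of at most $9|Q|$ fixed vertices in a subcritical percolation. Exploring these clusters one after another shows that $U$ is stochastically dominated by a sum of $9|Q|$ independent cluster sizes. Each has an exponential tail [Ke]. Hence $\mathbb E_pe^{c|\mathcal H(Q)|}\le e^{C|Q|}$. Markov's inequality and Lemma 2(a) finish the proof. ∎

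*Proof of Theorem D.* Put $g=g_{\beta,q}(y-x)$ and $s_0=\log(4/g)>1$. We show that, for a constant $C_4$ independent of $x$ and $y$,
$$\mathbb P_p\big(x\leftrightarrow y,\ G_{\beta,\omega}(x,y)<e^{-C_4s}\big)\le2e^{-s}\qquad(s\ge s_0).\tag{5}$$
This suffices. With $\lambda=1/(2C_4)$, integrating (5) bounds the expectation in the theorem by $e^{s_0/2}+2e^{-s_0/2}\le3g^{-1/2}$.

*Step 1: add few edges.* Choose a box $\Lambda$ with $\mathbb E_qG_{\beta,\omega[\Lambda]}(x,y)\ge g/2$. The increasing event $A=\{G_{\beta,\omega[\Lambda]}(x,y)\ge g/4\}$ has $\mathbb P_q(A)\ge g/4\ge e^{-s}$. By Lemma 3,
$$\mathbb P_p(H_A>2s/\kappa)\le e^{-s}.$$

Fix $\omega$ such that $H_A\le2s/\kappa$, $x\leftrightarrow y$, and all holes are finite. Opening a site opens at most four edges. So there is a set $S$ of at most $8s/\kappa$ closed edges of $\Lambda$ with $G_{\beta,\omega[\Lambda]\cup S}(x,y)\ge e^{-s}$.

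Let $P$ consist of $x$ and the endpoints of $S$. Let $\gamma$ be an $\omega$-open path from $x$ to $y$. Take a box $V$ containing $\Lambda$, $\gamma$ and all corners of faces of $\mathcal H(P)$. Put $\omega'=\omega[V]\cup S$. By (F1) and (4),
$$\Phi_{\omega'}(\eta\text{ joins }\{x,y\})\ge e^{-s}/2.$$

*Step 2: locate the edges that matter.* For $Q\subset P$, let $E_Q$ be the event that the $\eta$-cluster of $x$ contains $y$ and meets $P$ exactly in $Q$. Since $|P|\le1+16s/\kappa$, some $Q\ni x$ satisfies
$$\Phi_{\omega'}(E_Q)\ge2^{-|P|-1}e^{-s}\ge e^{-C_1s}.$$
On $E_Q$, the configuration $\eta$ joins $Q$. Lemma 2(b) therefore gives $\|Q\|\le C_2s$, for a deterministic constant $C_2\ge1$.

Lemma 4 controls all such sets simultaneously. After discarding a further set of configurations $\omega$ of probability at most $e^{-s}$, we may assume that $\mathcal H=\mathcal H(Q)$ has at most $C'C_2s$ faces. Let $W$ consist of $P$, $y$ and the corners of these faces. Then $|W|\le C_3s$.

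*Step 3: go around the holes.* We claim that on $E_Q$ the configuration $\eta^*=(\eta\cap\omega)\cup\omega[W]$ joins $\{x,y\}$. We add edge sets modulo $2$, in the spirit of [Ti].

Let $\pi\subset\eta$ be a simple path from $x$ to $y$. Each $\omega$-closed edge of $\pi$ belongs to $S$ and has its endpoints in $Q$. Both faces adjacent to such an edge therefore lie in $\mathcal H$.

All degrees in $\pi+\gamma$ are even, so $\pi+\gamma=\partial F$ for a finite set of faces $F$. Put
$$\pi'=\pi+\partial(F\cap\mathcal H).$$
Let $e$ be any $\omega$-closed edge. Its two faces lie in the same hole, which leaves two cases.

* Both faces lie in $\mathcal H$. Then $e\in\partial(F\cap\mathcal H)$ if and only if $e\in\partial F$. Since $e\notin\gamma$, this holds if and only if $e\in\pi$.
* Neither face lies in $\mathcal H$. Then $e$ belongs to neither $\pi$ nor $\partial(F\cap\mathcal H)$.

In both cases $e\notin\pi'$. Thus every edge of $\pi'$ is open, and it either lies in $\pi$ or has both endpoints in $W$. Hence $\pi'\subset\eta^*$. The only vertices of odd degree in $\pi'$ are $x$ and $y$, which proves the claim.

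Finally, (F1), (4) and Lemma 1 applied to $\omega[V]\subset\omega'$ give
$$G_{\beta,\omega}(x,y)\ge2\langle\cos\theta_x\cos\theta_y\rangle_{\omega[V]}\ge e^{-C|W|}\,\Phi_{\omega'}(E_Q)\ge e^{-C_4s}.$$
This proves (5). ∎

## 5. Comparisons between temperatures

In this section the dimension is arbitrary.

### 5.1 Trading temperature for density

The XY case of the next lemma is due to Pei [Pei].

**Lemma 5.** For $0<b<a$ there is $\varepsilon\in(0,1)$ with the following property. If $\tilde\omega$ is obtained from a finite graph $\omega$ by deleting each edge independently with probability $\varepsilon$, then
$$\mathbb E\,G_{a,\tilde\omega}(x,y)\ge G_{b,\omega}(x,y).$$
For the Villain model one may take
$$\varepsilon=\frac{\delta}{\delta+v_a(0)},\qquad \delta=e^{-\pi^2k},\qquad k=\frac{ab}{2(a-b)}.$$

*Proof.* Let $f(J)$ be the two-point function as a function of the parameter $J$ of one edge $e$. The other edges have arbitrary nonnegative parameters. It suffices to prove
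$$(1-\varepsilon)f(a)+\varepsilon f(0)\ge f(b)\tag{6}$$
and to apply this to one edge at a time.

*XY model.* By (F1),
$$f''+2f'=\operatorname{Cov}\big(\cos(\theta_x-\theta_y),\cos^2\nabla_e\theta\big)+2\big(1-\langle\cos\nabla_e\theta\rangle\big)f'\ge0 .$$
So $f$ is a convex function of $1-e^{-2J}$. This gives (6) with $1-\varepsilon=(1-e^{-2b})/(1-e^{-2a})$.

*Villain model.* We use a form of Ginibre's duplication argument. Consider two systems with positive, even, continuous edge weights $w_e$ and $w'_e$. Suppose each kernel $K_e(s,t)=w_e(s-t)w'_e(s+t)$ is positive semidefinite. The substitution $(\theta,\theta')=(s-t,s+t)$ preserves Haar measure, so
$$ZZ'(G-G')=2\iint\sin(s_x-s_y)\sin(t_x-t_y)\prod_eK_e(\nabla_es,\nabla_et)\,ds\,dt\ge0\tag{7}$$
by the Schur product theorem.

The kernel condition holds when $w'_e=v_b$ and $w_e$ is the $2\pi$-periodization of $e^{-bz^2/2}h(z)$, with $h$ real, continuous and positive definite on $\mathbb R$. Indeed, $K_e(s,t)$ is then a positive multiple of
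$$\sum_{\tau\in\{0,\pi\}}\ \sum_{S\in s+\tau+2\pi\mathbb Z}\ \sum_{T\in t+\tau+2\pi\mathbb Z}e^{-bS^2}\,h(S-T)\,e^{-bT^2}.$$
Taking $h$ constant shows that the condition holds on any edge with the same Villain weight in both systems.

The weight $v_a+\delta$ is the periodization of
$$\sqrt{2\pi a}\,\Big(e^{-az^2/2}+\frac\delta{2\pi}\int_{-\pi}^\pi e^{-a(z-t)^2/2}\,dt\Big).$$
Completing the square shows that the corresponding $h$ is a positive multiple of
$$e^{-(a-b)z^2/2}+\frac\delta{2\pi}\int_{-\pi}^\pi e^{kt^2}\exp\Big(-\frac{a-b}2\Big(z-\frac{at}{a-b}\Big)^2\Big)dt.$$
Its Fourier transform at $\xi$ is a Gaussian times
$$1+\frac\delta{2\pi}\int_{-\pi}^\pi e^{kt^2}\cos\frac{at\xi}{a-b}\,dt\ \ge\ 1-\delta e^{k\pi^2}=0 .$$
So $h$ is positive definite. Write $Z(J)$ for the partition function with parameter $J$ on $e$. Applying (7) with the weights $v_a+\delta$ and $v_b$ on $e$ gives
$$\frac{Z(a)f(a)+\delta Z(0)f(0)}{Z(a)+\delta Z(0)}\ge f(b).$$
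Since $Z(a)\le v_a(0)Z(0)$, the coefficient of $f(0)$ is at least $\varepsilon$. Since $f(0)\le f(a)$, inequality (6) follows. ∎

**Corollary 6.** For $0<b<a$ and $p\in(0,1]$, there is $q\in(0,p)$ with $g_{a,q}\ge g_{b,p}$ pointwise.

*Proof.* Lemma 5 passes to infinite volume by monotone convergence. For bonds take $q=p(1-\varepsilon)$.

For sites we use the half-edge coupling of [DG]. Mark each half-edge independently with probability $\varepsilon'$, where $(1-\varepsilon')^2=1-\varepsilon$. Close a site when all its $2d$ half-edges are marked. Every edge lost in this way has a marked half, and edges have a marked half independently with probability $\varepsilon$. So $q=p(1-\varepsilon'^{\,2d})$ works. ∎

### 5.2 Proof of Theorem E

*First inequality.* It suffices to treat $N=1$. Put $\beta=21b$. By Hartman and Watson [HW], there is a probability measure $\nu$ on $(0,\infty)$ with
$$\frac{e^{\beta\cos\theta}}{I_0(\beta)}=\int v_a(\theta)\,\nu(da),$$
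where $I_0(\beta)\ge1$ is the modified Bessel function. This representation is also used in [AHPS, DEG].

Thus $G^{\rm XY}_\beta$ is the average of $G^{\rm Vil}_{\mathbf a}$ over independent edge parameters $a_e\sim\nu$, reweighted by the partition function
$$Z(\mathbf a)=\sum_{j\in\mathcal L}\prod_ee^{-j_e^2/(2a_e)}.$$
Here $\mathcal L$ is the lattice of divergence-free integer flows. Both $Z(\mathbf a)$ and $G^{\rm Vil}_{\mathbf a}$ increase with $\mathbf a$. Harris' inequality therefore gives
$$G^{\rm XY}_\beta\ge\int G^{\rm Vil}_{\mathbf a}\prod_e\nu(da_e).\tag{8}$$

For $a<2b$, the function $v_a$ is the convolution of $v_{2b}$ with a probability measure. Hence $v_a(\pi)\ge\min v_{2b}\ge\sqrt{4\pi b}\,e^{-\pi^2b}$. Evaluating the mixture at $\theta=\pi$ gives
$$\nu\big((0,2b)\big)\le\frac{e^{-21b+\pi^2b}}{\sqrt{4\pi b}}\le\frac{e^{-\pi^2b}}{2\sqrt{4\pi b}}\le\frac{e^{-\pi^2b}}{e^{-\pi^2b}+v_{2b}(0)}.$$
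We used $b\ge1$, $21-2\pi^2>\log2$, and $v_{2b}(0)\le1+\sqrt{4\pi b}$. The last expression is the $\varepsilon$ of Lemma 5 for $a=2b$.

In (8), lower each $a_e\ge2b$ to $2b$ and every other $a_e$ to $0$. Monotonicity and Lemma 5 give $G^{\rm XY}_{21b}\ge G^{\rm Vil}_b$.

*Second inequality.* For a countable subset $A$ of a Euclidean space, put $\varrho(A)=\sum_{z\in A}e^{-\|z\|_2^2/(2Nb)}$. Regev and Stephens-Davidowitz [RS, Proposition 4.3] proved that, for lattices $M\subset M'$ and any vector $u$,
$$\frac{\varrho(M+u)}{\varrho(M)}\le\frac{\varrho(M'+u)}{\varrho(M')}.\tag{9}$$
We recall their argument, which needs no assumption on the ranks. For a class $\zeta\in M/2M$ put $h_\zeta(z)=\sum_{j\in\zeta}e^{-\|j+z\|_2^2/(4Nb)}$. The substitution $(j,j')\mapsto(j+j',j-j')$ gives
$$\varrho(M+u)\varrho(M+u')=\sum_\zeta h_\zeta(u+u')\,h_\zeta(u-u').$$
In particular $\sum_\zeta h_\zeta(z)^2=\varrho(M+z)\varrho(M)$. Hence
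$$2\varrho(M+u)\varrho(M+u')\le\varrho(M)\big(\varrho(M+u+u')+\varrho(M+u-u')\big).$$
Summing over $u'\in M'/M$ proves (9).

We may assume that $x$ and $y$ are connected. Let $\gamma$ be the unit flow along a path between them. Fourier expansion gives
$$G^{\rm Vil}_a(x,y)=\frac{\sum_{j\in\mathcal L}e^{-\|j+\gamma\|_2^2/(2a)}}{\sum_{j\in\mathcal L}e^{-\|j\|_2^2/(2a)}}.$$
Apply (9) with $M'=\mathcal L^N$, $M=\{(j,\dots,j):j\in\mathcal L\}$ and $u=(\gamma,\dots,\gamma)$. The left side is $G^{\rm Vil}_b$, and the right side is $(G^{\rm Vil}_{Nb})^N$. ∎

Take $N=\lfloor\beta/(21b)\rfloor$ and pass to infinite volume. For both models and every $\omega$, we obtain
$$G_{\beta,\omega}(x,y)\ge G^{\rm Vil}_{b,\omega}(x,y)^{42b/\beta}\qquad(b\ge1,\ \beta\ge21b).\tag{10}$$

### 5.3 The averaged low-temperature phase

The next lemma follows from [DG, DEG], except for the Villain model with site dilution. We give a proof covering all cases, based on the coarse-graining of [DG].

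**Lemma 7.** Let $p>p_c$ and let $\beta$ be large. If $d=2$, then $g_{\beta,p}$ does not decay exponentially. If $d\ge3$, then (1) holds with $\beta_0=\beta$.

*Proof.* By Theorem E it suffices to treat the Villain model. Fix $b$ large as in (F5). By Corollary 6 at density $1$, there is $\rho<1$ such that site percolation satisfies $g_{2b,\rho}\ge g_{b,1}$.

Apply (F6) with this $\rho$, and let $\Gamma$ be the nearest-neighbour graph of good boxes. Each edge of $\Gamma$ corresponds to a simple open path. These paths have length at most $n$, and each lattice edge lies on at most $m$ of them. Here $n$ and $m$ depend only on $L$ and $d$.

We claim that, whenever $B_0$ and $B_z$ are good,
$$G_{2mnb,\omega}(c_0,c_z)\ge G_{2b,\Gamma}(0,z).$$
It suffices to consider finite subgraphs of $\Gamma$. Replace each edge of $\Gamma$ by a separate copy of its path, with parameter $2nb$ on each edge. By the series rule, this does not decrease correlations. Next approximate each edge by a chain of $k$ XY edges of coupling $2knb$. Identify all copies of the same vertex and of the same chain. By (F1), this does not decrease correlations either. The result is a subgraph of the subdivided graph $\omega$, with couplings at most $2kmnb$. Letting $k\to\infty$ proves the claim.

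Taking expectations gives, for $z\neq0$,
$$\sum_{u\in B_0,\ v\in B_z}g_{2mnb,p}(v-u)\ge g_{b,1}(z).$$
Both assertions follow from (F5). ∎

## 6. Proofs of the main theorems

### Proof of Theorem A

By (F1), (F5) and Lemma 7, we have $0<\beta_c(p)<\infty$. Fix $L\ge1$ and put $\phi_L(\beta)=\mathbb E_pY_0$, with $Y_0$ as in (F3). This is a continuous function of $\beta>0$.

Let $|x|\ge2(2L+1)$, and let $m$ be the largest even integer not exceeding $|x|/(2L+1)$. Given a path from $0$ to $x$, set $z_1=0$. For $i<m$, let $z_{i+1}$ be the vertex that follows the last visit of the path to $z_i+\Lambda_{2L}$. Then $|z_{i+1}-z_i|=2L+1$, and the boxes $z_i+\Lambda_L$ are pairwise disjoint. There are at most $(24L)^m$ sequences with these properties.

In any large finite volume, (4) and Lemma 1 give the first inequality below:
$$G_{\beta,\omega}(0,x)\le2e^{Cm}\sum_{(z_i)}\Big\langle\prod_{i=1}^m\cos\theta_{z_i}\Big\rangle_\omega\le2e^{Cm}\sum_{(z_i)}\prod_{i=1}^mY_{z_i}.$$
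For the second, condition on all spins outside the interiors of the boxes. The interiors become independent, and (F3) applies to each.

The right side does not depend on the volume. The variables $Y_{z_i}$ are independent, because the boxes are disjoint. Hence
$$g_{\beta,p}(x)\le2\big(C_0L\,\phi_L(\beta)\big)^m,$$
with $C_0$ uniform for $\beta\in[\beta_c(p),\beta_c(p)+1]$.

For $\beta>\beta_c(p)$ in this interval there is no exponential decay, so $\phi_L(\beta)\ge1/(C_0L)$. By continuity the same bound holds at $\beta_c(p)$. Monotonicity in $\beta$ and in the volume gives the first inequality of the theorem.

Write $g=g_{\beta_c(p),p}$. By (F2) and Harris' inequality, $g(x+y)\ge g(x)g(y)$. By the first inequality and lattice symmetry, for each $L$ there is $j$ with $g(L,j)=g(L,-j)\ge cL^{-2}$. Thus $g(2L,0)\ge cL^{-4}$. Since $g(1,0)>0$, we get $g(n,0)\ge c(1+|n|)^{-4}$ for all $n$. Finally,
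$$g(x)\ge g(x_1,0)\,g(0,x_2)\ge c|x|^{-8}.\qquad∎$$

### Proof of Theorem B

By Corollary 6 and Theorem A, there is $q<p$ with
$$g_{\beta_0,q}(x)\ge g_{\beta_c(p),p}(x)\ge c|x|^{-8}.$$
Theorem D gives $\lambda>0$ with
$$\mathbb E_p\big[G_{\beta_0,\omega}(x,y)^{-\lambda};\ x\leftrightarrow y\big]\le C|x-y|^4 .$$
Define the stationary field
$$R'_x=1+\sum_{y\ne x,\ y\leftrightarrow x}|x-y|^{-7}\,G_{\beta_0,\omega}(x,y)^{-\lambda}.$$
Its mean is at most $1+C\sum_{y\ne0}|y|^{-3}<\infty$. By its definition,
$$G_{\beta_0,\omega}(x,y)\ge\big(R'_x|x-y|\big)^{-7/\lambda}\qquad(x\neq y,\ x\leftrightarrow y).\tag{11}$$

Now fix $b>\max\{1,\beta_c^{\rm Vil}(p)\}$. The same argument gives (11) for $G^{\rm Vil}_{b,\omega}$, with a field $R''_x$ and a constant $\lambda''$. For $\beta\ge21b$, insert that bound into (10). For $\beta_0\le\beta<21b$, use (11) and monotonicity. The theorem follows with
$$R_x=\max\{R'_x,R''_x\},\qquad C=\frac{294\,b}{\min\{\lambda,\lambda''\}}.\qquad∎$$

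### Proof of Theorem C

Lemma 7 shows that (1) holds for large $\beta_0$. Assume (1) and write $G=G_{\beta_0,\omega}$.

By (F1), the free infinite-volume measure exists and is covariant under translations of $\omega$. The joint law of $(\omega,\theta)$ is therefore stationary. By the ergodic theorem, $|\Lambda_n|^{-1}\sum_{z\in\Lambda_n}e^{i\theta_z}$ converges almost surely. By bounded convergence, the limit
$$m(x)=\lim_{n\to\infty}|\Lambda_n|^{-1}\sum_{z\in\Lambda_n}G(x,z)$$
exists for almost every $\omega$. The field $m$ is stationary, and $\mathbb E_pm(0)>0$ by (1). By ergodicity of $\mathbb P_p$, there is $\delta>0$ for which the set $\mathcal G=\{x:m(x)\ge2\delta\}$ is almost surely nonempty.

For $x\in\mathcal G$, the set $B(x)=\{z:G(x,z)\ge\delta\}$ has lower density at least $\delta$. In particular, $\mathcal G$ lies in the unique infinite cluster. At most $1/\delta$ of these sets can be pairwise disjoint. Choose a maximal disjoint family $B(x_1),\dots,B(x_k)$.

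For every $x\in\mathcal G$, the set $B(x)$ meets some $B(x_i)$, and then $G(x,x_i)\ge\delta^2$ by (F2). Hence
$$\Delta:=\inf_{x,y\in\mathcal G}G(x,y)\ge\delta^4\min_{i,j}G(x_i,x_j)>0 .$$
The variable $\Delta$ is translation invariant. So
$$X'_x=-\log\Big(\sqrt\Delta\,\sup_{z\in\mathcal G}G(x,z)\Big)$$
is a nonnegative stationary field, finite on the infinite cluster. By (F2), $G(x,y)\ge e^{-X'_x-X'_y}$.

Apply the same argument to the Villain model at a large $b\ge1$, obtaining a field $X''$. Use (10) for $\beta\ge21b$ and monotonicity for $\beta_0\le\beta<21b$. The theorem follows with $X_x=42b\max\{X'_x,X''_x\}$. ∎
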